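\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ID}{\ensuremath{\mathbf{ID}}}
\newcommand{\SO}{\ensuremath{\mathbf{SO}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\con}[1]{{=}(#1)}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\excl}{excl}
\DeclareMathOperator{\ud}{ud}

\begin{document}

\title{Counting Universal Quantifiers in\\ Intuitionistic Dependence Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang proved that sentences of intuitionistic dependence logic have the expressive power of second-order logic. We determine how many universal quantifiers this takes. For every $k$, the sentences with $k$ universal quantifiers are equivalent to the second-order sentences that quantify over functions of arity at most $k$. For every $k\geq1$, the formulas with $k$ universal quantifiers define exactly those downwards closed properties of teams $X$ of models $M$ that can be defined by quantifying over relations with at most $|X|\,|M|^k$ tuples. For $k=0$ this fails. In particular, on infinite models one occurrence of the universal quantifier gives the whole of second-order logic.
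\end{abstract}

\section{Introduction}

Intuitionistic dependence logic (\ID) arose from the analysis of team semantics by Abramsky and V\"a\"an\"anen \cite{AV}. It is a relative of dependence logic \cite{V} with an implication that quantifies over subteams. Yang \cite{Y} proved that its sentences have the same expressive power as those of second-order logic (\SO). She also showed that its open formulas define all downwards closed second-order properties of nonempty teams (see \cite[Section 6.1]{Y} and \cite{Ythesis}). Her translation starts from a Skolem normal form. It spends a universal quantifier on each individual variable and on each universally quantified function of that form, so the number it uses is unbounded even for monadic sentences. Engstr\"om and Kontinen \cite{EK} recently encoded \SO{} by open formulas with weaker quantifiers, evaluated on a full team. The number of variables of that team is unbounded for the same reason.

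In this paper we show that the number of universal quantifiers needed is exactly the arity. A class of models is definable with $k$ universal quantifiers in \ID{} if and only if it is definable in \SO{} with function variables of arity at most $k$ (Theorem \ref{sentences}). It makes no difference whether we count occurrences of $\forall$ or their nesting depth. The main theorem (Theorem \ref{main}) extends this to open formulas for every $k\geq1$, at no extra cost for the free variables. The extension is false for $k=0$ (Theorem \ref{zero}). It follows that one universal quantifier suffices for monadic second-order logic on all models, for all of \SO{} on infinite models, and for nondeterministic logarithmic space (NL) on finite models.

We do not decide whether a fixed number suffices for all of \SO{} on finite models. A positive answer would give $\mathrm{PH}\neq\mathrm{PSPACE}$, and a negative one $\mathrm{NL}\neq\mathrm{NP}$ (Corollary \ref{barrier}). We do prove a tight trade-off: with $k\leq r$ universal quantifiers, the parity of an $r$-ary relation takes $\Theta(r/k)$ nested implications (Theorem \ref{parity}).

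Universal quantifiers were counted in dependence logic by Durand and Kontinen \cite{DK}, who matched their number, up to a factor of two, with the corresponding number in existential second-order logic. Our upper bound is the usual translation into \SO{} with attention to the sizes of teams, as in L\"uck's work on team logic \cite{L}. The converse rests on the fact that $\phi\to\theta$ acts as the classical negation of $\phi$ on a minimal counterexample to $\theta$. Related uses of implication occur in the propositional hardness proof of Grilletti and Ciardelli \cite{GC} and in the definition of finiteness by Kontinen and Ciardelli \cite{KC}. We combine this fact with the existential quantifier, which preserves minimal counterexamples. For open formulas we must also find large minimal counterexamples inside a duplicate of an arbitrary team. This step is modelled on Berkowitz's slice functions \cite{B}, for which negation can be simulated monotonically.

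We work in ZFC. Vocabularies are finite, equality is always present, and models are nonempty. We write $M$ both for a model and for its domain. Tuples are written $\ov x$ and may be empty. Relations of arity $0$ are allowed; exactly one of them is nonempty.

\section{Intuitionistic Dependence Logic and Bounded Second-order Quantifiers}

In this section we fix the two logics to be compared. The formulas of \ID{} are given by
\[
\phi::=\alpha\mid\con t\mid\bot\mid\phi\wedge\phi\mid\phi\ovee\phi\mid\phi\to\phi\mid\exists x\phi\mid\forall x\phi,
\]
where $\alpha$ is a first-order atom and $t$ is a term. A \emph{team} $X$ of $M$ is a set of assignments with a common finite domain. For $F\colon X\to M$ put
\begin{gather*}
X(F/x)=\{s(F(s)/x):s\in X\},\qquad X(M/x)=\{s(a/x):s\in X,\ a\in M\},\\
X(\ov x)=\{s(\ov x):s\in X\}.
\end{gather*}
We write $X(a/x)$ if $F$ has the constant value $a$. The relation $M\models_X\phi$ is defined as follows.
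\begin{itemize}
\item $M\models_X\alpha$ iff every $s\in X$ satisfies $\alpha$.
\item $M\models_X\con t$ iff $t$ takes at most one value on $X$.
\item $M\models_X\bot$ iff $X=\emptyset$.
\item $M\models_X\phi\wedge\psi$ iff $X$ satisfies both formulas, and $M\models_X\phi\ovee\psi$ iff it satisfies at least one.
\item $M\models_X\phi\to\psi$ iff every $Y\subseteq X$ that satisfies $\phi$ satisfies $\psi$.
\item $M\models_X\exists x\phi$ iff $M\models_{X(F/x)}\phi$ for some $F\colon X\to M$.
\item $M\models_X\forall x\phi$ iff $M\models_{X(M/x)}\phi$.
\end{itemize}
Sentences are evaluated on the team $\{\emptyset\}$. We use three standard facts \cite{AV,Y}. The empty team satisfies every formula. Satisfaction passes to subteams (\emph{downwards closure}). It depends only on the restriction of the team to the free variables (\emph{locality}).

The \emph{universal depth} $\ud(\phi)$ is the largest number of universal quantifiers on a branch of the syntax tree of $\phi$. It is at most the number of occurrences of $\forall$ in $\phi$. Formulas of universal depth $0$ are called \emph{$\forall$-free}.

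Every quantifier-free first-order formula can be written with $\wedge$, $\to$ and $\bot$. Read in \ID, it then holds in a team iff it holds at each assignment of the team. Expressions such as $\ov x\neq\ov z$ and $x=z\vee x=z'$ are understood in this way. We also use the following abbreviations. In the last three, the bound variables are new.
\begin{align*}
\exists^1z\,\phi&:=\exists z(\con z\wedge\phi),\\
\dep(\ov u;\ov w)&:=\textstyle\bigwedge_i\con{u_i}\to\bigwedge_j\con{w_j},\\
\miss(\ov x)&:=\exists^1\ov z\,(\ov x\neq\ov z),\\
\card_i(\ov x)&:=\exists^1\ov z_1\dots\exists^1\ov z_i\,(\ov x=\ov z_1\vee\dots\vee\ov x=\ov z_i),\\
\excl(u,x)&:=\card_2(x)\to\exists^1z\exists^1z'\,((x=z\vee x=z')\wedge u\neq z\wedge u\neq z').
\end{align*}
Here $\card_0(\ov x)$ is $\bot$. None of these abbreviations introduces a universal quantifier.

\begin{lemma}\label{abbr}
A nonempty team $X$ satisfies
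\begin{enumerate}
\item $\exists^1z\,\phi$ iff $X(a/z)$ satisfies $\phi$ for some $a\in M$;
\item $\dep(\ov u;\ov w)$ iff any two assignments in $X$ that agree on $\ov u$ agree on $\ov w$;
\item $\miss(x_1,\dots,x_k)$ iff $X(x_1,\dots,x_k)\neq M^k$;
\item $\card_i(\ov x)$ iff $|X(\ov x)|\leq i$;
\item $\excl(u,x)$ iff $X(u)\cap X(x)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first four items are immediate. Suppose that $X(u)\cap X(x)=\emptyset$. On a nonempty subteam where $x$ takes at most two values, these values are witnesses for $z$ and $z'$. Conversely, suppose that $s(u)=s'(x)$ for some $s,s'\in X$. Then $\{s,s'\}$ satisfies the antecedent of $\excl(u,x)$ but not its consequent.
\end{proof}

We take $\neg$, $\wedge$ and $\exists$ as the primitives of \SO. Unless we say otherwise, its second-order variables are relation variables and range over \emph{nonempty} relations. For a cardinal $\kappa\geq1$, we write $M\models^\kappa\Phi$ if $\Phi$ is true in $M$ when all relation quantifiers, whatever their arities, are restricted to relations with at most $\kappa$ tuples. With or without such a bound, excluding the empty relation costs nothing. The case $S=\emptyset$ of $\exists S\,\Theta$ can be covered by a separate disjunct, in which the atoms $S\ov t$ are replaced by falsity.

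\begin{definition}
An $m$-ary \emph{team property} is a class $\K$ of pairs $(M,R)$ with $\emptyset\neq R\subseteq M^m$. For $m=0$ we identify it with a class of models.
\begin{enumerate}
\item $\K$ is \emph{downwards closed} if $(M,R)\in\K$ and $\emptyset\neq R'\subseteq R$ imply $(M,R')\in\K$.
\item Let $\ov v$ be a tuple of $m$ distinct variables. An \ID{} formula $\phi(\ov v)$ \emph{defines} $\K$ if, for all $M$ and all nonempty teams $X$ with domain $\ov v$,
\[M\models_X\phi\iff(M,X(\ov v))\in\K.\]
\item $\K$ is \emph{$k$-bounded} if there is an \SO{} sentence $\Phi(R)$ such that, for all $M$ and all nonempty $R$,
\[(M,R)\in\K\iff(M,R)\models^{|R|\,|M|^k}\Phi.\]
\end{enumerate}
\end{definition}

A second-order definition whose relation variables have arity at most $k$ is unaffected by this bound. Hence every second-order team property is $k$-bounded for some $k$.

Let $\SO_k$ be first-order logic extended by quantifiers over functions of arity at most $k$, with no restriction on alternation. Thus $\SO_0$ is first-order logic.

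\begin{lemma}\label{arity}
A class of models is $k$-bounded iff it is definable in $\SO_k$.
\end{lemma}
\begin{proof}
For classes of models the bound is $|M|^k$. The graph of a function of arity at most $k$ is nonempty and has at most $|M|^k$ tuples. Being a graph is a first-order condition, so function variables can be replaced by bounded relation variables in the usual way.

Conversely, the nonempty $r$-ary relations with at most $|M|^k$ tuples are exactly the ranges of the maps $M^k\to M^r$. So we may replace $\exists S$ by $\exists f_1\dots\exists f_r$, with each $f_i$ of arity $k$, and $St_1\dots t_r$ by $\exists\ov x\bigwedge_i f_i\ov x=t_i$, with $\ov x$ new.
\end{proof}

\section{Formulas of Universal Depth $k$ Define $k$-bounded Properties}

In this section we prove the upper bound. Its reason is that only the universal quantifier can enlarge a team.

\begin{theorem}\label{upper}
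Let $k\geq0$. The team property defined by an \ID{} formula of universal depth at most $k$ is downwards closed and $k$-bounded.
\end{theorem}
\begin{proof}
Downwards closure was recalled above. For each formula $\phi$, and each tuple $\ov w$ of distinct variables that includes its free variables, we construct an \SO{} formula $\tau_\phi^{\ov w}(S)$ with the following property. For all nonempty teams $X$ with domain $\ov w$ and all $\kappa\geq|X|\,|M|^{\ud(\phi)}$,
\[M\models_X\phi\iff(M,X(\ov w))\models^\kappa\tau_\phi^{\ov w}.\]
The truth conditions of $\alpha$, $\con t$ and $\bot$ are first-order in $S$. The connectives $\wedge$ and $\ovee$ become classical conjunction and disjunction. For the other cases, let $\ov u$ be $\ov w$ if $y$ occurs in $\ov w$, and $\ov wy$ otherwise. Put
\begin{align*}
\tau^{\ov w}_{\psi\to\chi}(S)&:=\forall S'\,(S'\subseteq S\wedge\tau^{\ov w}_\psi(S')\to\tau^{\ov w}_\chi(S')),\\
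\tau^{\ov w}_{\exists y\psi}(S)&:=\exists G\,\exists S'\,(\gamma(S,G,S')\wedge\tau^{\ov u}_\psi(S')),\\
\tau^{\ov w}_{\forall y\psi}(S)&:=\exists S'\,(\delta(S,S')\wedge\tau^{\ov u}_\psi(S')).
\end{align*}
Here $\gamma$ and $\delta$ are first-order. When $S=X(\ov w)$, the formula $\gamma$ says that $G$ is the graph of a function $F\colon X\to M$ and that $S'=X(F/y)(\ov u)$. The formula $\delta$ says that $S'=X(M/y)(\ov u)$.

In the first clause the empty subteam may be ignored, since it satisfies $\chi$. In the first two clauses the relevant relations have at most $|X|$ tuples. In the third, $S'$ has at most $|X|\,|M|$ tuples and the universal depth drops by one. In each case these relations lie within the bound $\kappa$, and the induction hypothesis applies with the same $\kappa$.
\end{proof}

\section{Second-order Sentences of Arity $k$ are Expressible with $k$ Universal Quantifiers}

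In this section we give a compositional translation from \SO{} into the $\forall$-free fragment of \ID. It is correct on teams of the following kind.

\begin{definition}
Let $Y$ be a team of $M$ with domain $\ov w$, and let $\theta$ have its free variables among $\ov w$. We call $Y$ \emph{critical for $\theta$} if $Y$ does not satisfy $\theta$ but all its proper subteams do. An \emph{extension} of $Y$ is a team $Z$ whose domain includes $\ov w$ and for which restriction to $\ov w$ is a bijection from $Z$ onto $Y$.
\end{definition}

Critical teams are nonempty. If $Z$ is an extension of $Y$ and $y$ is not in its domain, then every $Z(F/y)$ is again an extension of $Y$.

\begin{lemma}\label{negation}
Let $Z$ be an extension of a team that is critical for $\theta$. For every formula $\phi$ whose free variables are in the domain of $Z$,
\[M\models_Z\phi\to\theta\iff M\not\models_Z\phi.\]
\end{lemma}
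\begin{proof}
By locality, $Z$ itself is the only subteam of $Z$ that does not satisfy $\theta$.
\end{proof}

For example, the team of all assignments to $x$ is critical for $\miss(x)$. Therefore
\[\forall x\bigl(\exists y(\dep(y;x)\wedge\miss(y))\to\miss(x)\bigr)\]
says that no injection from $M$ to $M$ misses an element, that is, that $M$ is finite.

\begin{lemma}\label{simulation}
Let $\theta(\ov w)$ be a $\forall$-free formula, let $\ov v$ be a subtuple of $\ov w$, and let $\Psi(R)$ be an \SO{} sentence in which the arity of $R$ is the length of $\ov v$. There is a $\forall$-free formula $\Psi^\theta(\ov w)$ such that, for every $M$ and every team $Y$ with domain $\ov w$ that is critical for $\theta$,
\[M\models_Y\Psi^\theta\iff(M,Y(\ov v))\models^{|Y|}\Psi.\]
\end{lemma}
\begin{proof}
Rename the variables of $\Psi$ so that none is quantified twice and none occurs in $\ov w$. For each $r$-ary relation variable $S$ take a tuple $\ov y_S$ of $r$ new variables, and let $\ov y_R$ be $\ov v$. Translate the subformulas of $\Psi$ by
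\begin{align*}
\alpha^\theta&:=\alpha,&(S\ov t)^\theta&:=(\ov y_S\neq\ov t)\to\theta,\\
(\neg\Theta)^\theta&:=\Theta^\theta\to\theta,&(\Theta_1\wedge\Theta_2)^\theta&:=\Theta_1^\theta\wedge\Theta_2^\theta,\\
(\exists z\,\Theta)^\theta&:=\exists^1z\,\Theta^\theta,&(\exists S\,\Theta)^\theta&:=\exists\ov y_S\,\Theta^\theta.
\end{align*}
Here $\alpha$ is an atom in the vocabulary of $M$, and the clause for $S\ov t$ includes the case $S=R$.

Consider an occurrence of a subformula $\Theta$ in $\Psi$. Let $Z$ be an extension of $Y$ whose additional variables are the $z$ and $\ov y_S$ belonging to the quantifiers above $\Theta$, and suppose that each such $z$ is constant on $Z$. Interpret $z$ by its value on $Z$, and $S$ by $Z(\ov y_S)$. In particular, $R$ is interpreted by $Y(\ov v)$. We claim that under this interpretation
\[M\models_Z\Theta^\theta\iff M\models^{|Y|}\Theta.\]
The case $\Theta=\Psi$, $Z=Y$ is the lemma. We prove the claim by induction on $\Theta$.

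For $\alpha$ it holds because $Z$ is nonempty and all the variables of $\alpha$ are constant on $Z$. For $S\ov t$, the terms $\ov t$ have a constant value $\ov a$ on $Z$. The team $Z$ satisfies $\ov y_S\neq\ov t$ iff $\ov a\notin Z(\ov y_S)$, and Lemma \ref{negation} gives the claim. The same lemma handles negation. Conjunction is immediate, and the case $\exists z$ follows from Lemma \ref{abbr}(1).

Finally, the block $\exists\ov y_S$ chooses an arbitrary map $F\colon Z\to M^r$. It produces an extension $Z'$ of $Y$ in which $Z'(\ov y_S)$ is the range of $F$, and it leaves the interpretations of the other variables unchanged. The ranges of these maps are exactly the nonempty $r$-ary relations with at most $|Z|=|Y|$ tuples.
\end{proof}

\begin{theorem}\label{sentences}
For every $k\geq0$ and every class $\K$ of models, the following are equivalent.
\begin{enumerate}
\item $\K$ is defined by an \ID{} sentence of universal depth at most $k$.
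\item $\K$ is definable in $\SO_k$.
\item $\K$ is defined by an \ID{} sentence $\forall x_1\dots\forall x_k\,\psi$ in which $\psi$ is $\forall$-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{upper} and Lemma \ref{arity} show that (1) implies (2). Clearly (3) implies (1).

Assume (2). By Lemma \ref{arity} there is a sentence $\Psi$ such that $M\in\K$ iff $M\models^{|M|^k}\Psi$. Let $\ov x=x_1\dots x_k$ and $\theta=\miss(\ov x)$. The team of all assignments to $\ov x$ has $|M|^k$ elements and is critical for $\theta$. By Lemma \ref{simulation}, with $\ov v$ empty, $\forall\ov x\,\Psi^\theta$ defines $\K$.
\end{proof}

Taking the union over all $k$ gives the main theorem of \cite{Y}.

\section{Downwards Closed $k$-bounded Properties are Expressible with $k$ Universal Quantifiers}

In this section we prove the converse of Theorem \ref{upper} for $k\geq1$. Fix such a $k$, disjoint tuples $\ov v=v_1\dots v_m$ and $\ov x=x_1\dots x_k$ of distinct variables, and let $\ov w=\ov v\,\ov x$. We identify teams with domain $\ov w$ with subsets of $M^m\times M^k$.

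If $X(\ov v)=R$, then the prefix $\forall\ov x$ produces the team $R\times M^k$. As $R$ varies, some of these teams are properly included in others, so they cannot all be critical for one formula. We show instead that each of them contains a critical team that still projects onto $R$ and is smaller by at most a constant factor.

\begin{definition}
Let $\lambda(\ov w)$ and $\theta(\ov w)$ be $\forall$-free. A team with domain $\ov w$ \emph{lies on} the pair $(\lambda,\theta)$ if it satisfies $\lambda$ but not $\theta$. The pair is a \emph{slice} if, in every model, every team that lies on it is critical for $\theta$.
\end{definition}

Let $\mathcal S$ be the finite set consisting of the following pairs.
\begin{description}
\item[$(A)$] The pair $(\dep(\ov x;\ov v),\ \miss(\ov x))$.
\item[$(B_i)$] For $1\leq i\leq5^{m+k}$, the pair $(\card_i(\ov w),\ \card_{i-1}(\ov w))$.
\item[$(C_j)$] For $0\leq j\leq m+k$, the pair $(\lambda_j,\theta_j)$, where $\ov u=u_0\dots u_j$ and $\ov z=z_0\dots z_j$ are new and
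\begin{align*}
\lambda_j&:=\exists\ov u\,(\dep(\ov u;\ov w)\wedge\excl(u_0,x_1)),\\
\theta_j&:=\exists^1\ov z\,\exists\ov u\,(\dep(\ov u;\ov w)\wedge\excl(u_0,x_1)\wedge z_0\neq x_1\wedge\ov u\neq\ov z).
\end{align*}
\end{description}
The pairs $(C_j)$ compare the size of a team $Y$ with that of the set
\[D_j(Y)=(M\setminus Y(x_1))\times M^j.\]
By Lemma \ref{abbr}, a nonempty $Y$ satisfies $\lambda_j$ iff there is an injection from $Y$ into $D_j(Y)$. It satisfies $\theta_j$ iff there is such an injection that is not onto.

\begin{lemma}\label{slices}
Every pair in $\mathcal S$ is a slice.
\end{lemma}
\begin{proof}
A team lies on $(A)$ iff it has exactly one assignment for each value of $\ov x$ in $M^k$. Every proper subteam of it satisfies $\miss(\ov x)$. A team lies on $(B_i)$ iff it has exactly $i$ elements, and its proper subteams then satisfy $\card_{i-1}(\ov w)$.

Let $Y$ lie on $(C_j)$, and let $h\colon Y\to D_j(Y)$ be injective. Let $Y'$ be a nonempty proper subteam of $Y$. Since $D_j(Y)\subseteq D_j(Y')$, the restriction of $h$ is an injection from $Y'$ into $D_j(Y')$. It omits $h(s)$ for $s\in Y\setminus Y'$. Hence $Y'$ satisfies $\theta_j$, as does the empty team.
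\end{proof}

\begin{lemma}\label{cover}
For every $M$ and every nonempty $R\subseteq M^m$, there is a team $Y\subseteq R\times M^k$ that lies on a pair in $\mathcal S$ and satisfies
\[Y(\ov v)=R\qquad\text{and}\qquad|R|\,|M|^k\leq6\,|Y|.\]
\end{lemma}
\begin{proof}
Put $n=|M|$ and $\mu=|R|\,n^k$.

\emph{Case 1: $n\leq5$.} The team $R\times M^k$ itself lies on $(B_\mu)$.

\emph{Case 2: $n$ is infinite, or $n\geq6$ and $|R|\leq6$.} Then $|R|\leq n^k$, so there is a surjection $f\colon M^k\to R$. The team $Y=\{(f(\ov a),\ov a):\ov a\in M^k\}$ lies on $(A)$ and has $n^k$ elements, and $\mu\leq6n^k$.

\emph{Case 3: $n$ is finite, $n\geq6$ and $|R|>6$.} Consider the numbers $cn^j$ with $1\leq c\leq\lfloor n/2\rfloor$ and $j\geq0$. The least of them is $1$. The ratio of two consecutive ones is at most $3$, because $(c+1)/c\leq2$ and $n/\lfloor n/2\rfloor\leq3$. Let $N=cn^j$ be the largest of them that is at most $\mu/2$. Then
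\[\mu/6<N\leq\mu/2,\]
and $j\leq m+k$ because $\mu\leq n^{m+k}$.

Choose $E\subseteq M$ with $|E|=n-c\geq n/2$. The set $W=R\times E\times M^{k-1}$ has at least $\mu/2\geq N$ elements. By mapping the larger of $R$ and $E$ onto the smaller, we find $Y_0\subseteq W$ with
\[Y_0(\ov v)=R,\qquad Y_0(x_1)=E,\qquad|Y_0|=\max(|R|,|E|).\]
Since $n^k\geq6$, we have $|R|\leq\mu/6$. Since $|R|>6$, we have $|E|\leq n\leq\mu/6$. Thus $|Y_0|<N\leq|W|$, and we can choose $Y$ with $Y_0\subseteq Y\subseteq W$ and $|Y|=N$. Now $Y(\ov v)=R$ and $Y(x_1)=E$, so $|D_j(Y)|=cn^j=|Y|$. As this number is finite, $Y$ lies on $(C_j)$.
\end{proof}

The next lemma makes up for the lost factor of $6$ on the second-order side.

\begin{lemma}\label{rescale}
For every \SO{} sentence $\Phi(R)$ there is an \SO{} sentence $\Psi(R)$ such that, for all $M$, all nonempty $R\subseteq M^m$ and all $\kappa\geq1$, with $\mu=|R|\,|M|^k$,
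\[(M,R)\models^\kappa\Psi\iff\mu\leq6\kappa\ \text{ and }\ (M,R)\models^\mu\Phi.\]
\end{lemma}
\begin{proof}
Obtain $\Phi'$ from $\Phi$ by restricting each quantifier $\exists S$ to those $S$ that satisfy
\[\exists G\,(\text{$G$ is the graph of a function from $R\times M^k$ onto $S$}).\]
Let $\Phi''$ be $\exists T\,(T=R\times M^k)\wedge\Phi'$. The conditions in parentheses are first-order. Under a bound $\nu$, the first conjunct of $\Phi''$ holds iff $\mu\leq\nu$. In that case every function on $R\times M^k$ has its graph within the bound, so the restricted quantifiers range exactly over the nonempty relations with at most $\mu$ tuples. Hence $(M,R)\models^\nu\Phi''$ iff $\mu\leq\nu$ and $(M,R)\models^\mu\Phi$.

Now obtain $\Psi$ from $\Phi''$ by replacing every relation quantifier $\exists S$ by $\exists S_1\dots\exists S_6$, and the corresponding atoms $S\ov t$ by $S_1\ov t\vee\dots\vee S_6\ov t$. The unions of six nonempty relations with at most $\kappa$ tuples each are exactly the nonempty relations with at most $6\kappa$ tuples. So $(M,R)\models^\kappa\Psi$ iff $(M,R)\models^{6\kappa}\Phi''$.
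\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
For every $k\geq1$ and every team property $\K$, of any arity, the following are equivalent.
\begin{enumerate}
\item $\K$ is defined by an \ID{} formula of universal depth at most $k$.
\item $\K$ is downwards closed and $k$-bounded.
\item $\K$ is defined by an \ID{} formula $\forall x_1\dots\forall x_k\,\psi$ in which $\psi$ is $\forall$-free.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorem \ref{upper}, it remains to derive (3) from (2). Apply Lemma \ref{rescale} to the negation of a sentence witnessing that $\K$ is $k$-bounded. We obtain $\Psi$ such that
\begin{equation}\label{failure}
(M,R)\models^\kappa\Psi\iff|R|\,|M|^k\leq6\kappa\ \text{ and }\ (M,R)\notin\K.
\end{equation}
With the formulas $\Psi^\theta$ of Lemma \ref{simulation}, put
\[\phi(\ov v):=\forall\ov x\bigwedge_{(\lambda,\theta)\in\mathcal S}\bigl((\lambda\wedge\Psi^\theta)\to\theta\bigr).\]
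This formula has the shape required in (3).

Let $X$ be a nonempty team with domain $\ov v$, and let $R=X(\ov v)$. By the semantics, $X$ fails to satisfy $\phi$ iff some $Y\subseteq R\times M^k$ lies on a pair $(\lambda,\theta)\in\mathcal S$ and satisfies $\Psi^\theta$. A team that lies on $(\lambda,\theta)$ is critical for $\theta$, by Lemma \ref{slices}. So by Lemma \ref{simulation} and \eqref{failure}, $X$ fails to satisfy $\phi$ iff some $Y\subseteq R\times M^k$ lies on a pair in $\mathcal S$ and satisfies
\[|Y(\ov v)|\,|M|^k\leq6\,|Y|\qquad\text{and}\qquad(M,Y(\ov v))\notin\K.\]
If $(M,R)\in\K$, there is no such $Y$, because $\emptyset\neq Y(\ov v)\subseteq R$ and $\K$ is downwards closed. If $(M,R)\notin\K$, Lemma \ref{cover} provides one. Hence $\phi$ defines $\K$.
\end{proof}

In contrast with Theorem \ref{sentences}, the hypothesis $k\geq1$ is necessary.

\begin{theorem}\label{zero}
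In the empty vocabulary, the unary team property ``$R$ is finite'' is downwards closed and $0$-bounded, but no $\forall$-free formula defines it.
\end{theorem}
\begin{proof}
The property says that there is no injection from $R$ into a proper subset of $R$. The graph of such an injection has $|R|$ tuples, so the property is $0$-bounded.

Let $M$ be an uncountable set. It suffices to prove the following for every $\forall$-free $\phi$: if all finite subteams of a countable team $X$ of $M$ satisfy $\phi$, then so does $X$. We use induction on $\phi$.

The failure of an atom or of $\bot$ is witnessed by at most two assignments, and conjunction is immediate. If $X$ fails $\psi\ovee\chi$, then each disjunct fails on a finite subteam, and the union of these two subteams fails both. If $X$ fails $\psi\to\chi$, then some $Y\subseteq X$ satisfies $\psi$ and fails $\chi$. Some finite subteam of $Y$ fails $\chi$, and it still satisfies $\psi$.

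Let $\phi$ be $\exists y\psi$. We may assume that $X=\{s_1,s_2,\dots\}$ is infinite. Put $X_n=\{s_1,\dots,s_n\}$, and choose $F_n\colon X_n\to M$ such that $X_n(F_n/y)$ satisfies $\psi$. Let $A$ be the countable set of values occurring in $X$. Take an ultrapower of $M$ by a nonprincipal ultrafilter on $\mathbb N$, and regard $M$ as a subset of it. For $s\in X$, let $g(s)$ be the class of the sequence $n\mapsto F_n(s)$, which is defined for almost all $n$. Since $M\setminus A$ is infinite, there is an injection $h\colon A\cup g[X]\to M$ that fixes $A$ pointwise. Put $F=h\circ g$.

Given $i$, there is an $n\geq i$ such that, for all $s,s'\in X_i$ and all values $a$ occurring in $X_i$,
\[F(s)=F(s')\iff F_n(s)=F_n(s'),\qquad F(s)=a\iff F_n(s)=a.\]
Indeed, each of these finitely many equivalences holds for a set of $n$ in the ultrafilter. So some permutation of $M$ maps $X_i(F_n/y)$ onto $X_i(F/y)$. The former team satisfies $\psi$ by downwards closure, and the vocabulary is empty, so the latter does too. Thus all finite subteams of $X(F/y)$ satisfy $\psi$. By the induction hypothesis, $X(F/y)$ satisfies $\psi$.
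\end{proof}

\section{One Universal Quantifier Suffices on Infinite Models and for NL}

In this section we draw consequences of the case $k=1$. We then show that saving universal quantifiers has a price in nested implications.

\begin{corollary}\label{infinite}
On infinite models, every \SO{} sentence and every downwards closed second-order team property is expressible by an \ID{} formula $\forall x\,\psi$ in which $\psi$ is $\forall$-free. This number of universal quantifiers is optimal.
\end{corollary}
\begin{proof}
Let $\K$ be the property, restricted to infinite models. On an infinite model every relation has at most $|M|$ tuples, so the bound $|R|\,|M|$ has no effect. Under this bound we can also say that $M$ is infinite, by quantifying over the graph of an injection from $M$ to $M$ that is not onto. Hence $\K$ is $1$-bounded, and Theorem \ref{main} applies. By Theorem \ref{sentences}, $\forall$-free sentences have only first-order expressive power.
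\end{proof}

On finite models we follow long paths by repeated subdivision, a method due to Nepomnja\v s\v ci\u\i{} \cite{N}. Let $\varepsilon(\ov u,\ov u')$ be an \SO{} formula, possibly with parameters, where $\ov u$ and $\ov u'$ have the same length. Put $\varepsilon_0:=\varepsilon\vee\ov u=\ov u'$ and
\begin{align*}
\varepsilon_{i+1}(\ov a,\ov b):=\exists S\,\bigl[\,&\forall\ov u\,\forall\ov u'\,(S\ov u\,\ov u'\to\varepsilon_i(\ov u,\ov u'))\ \wedge\ \exists\ov u\,S\ov a\,\ov u\\
&\wedge\ \forall T\,\bigl(\forall\ov u\,\forall\ov u'\,((\ov u=\ov a\vee T\ov u)\wedge S\ov u\,\ov u'\to T\ov u')\to T\ov b\bigr)\bigr].
\end{align*}

\begin{lemma}\label{paths}
Under a finite bound $\kappa$, the formula $\varepsilon_i(\ov a,\ov b)$ holds iff there is an $\varepsilon$-path of length at most $\kappa^i$ from $\ov a$ to $\ov b$.
\end{lemma}
\begin{proof}
This is clear for $i=0$. Let $S$ have at most $\kappa$ tuples and satisfy the second conjunct above. The set of endpoints of $S$-paths of positive length from $\ov a$ is nonempty and has at most $\kappa$ elements. It is the least $T$ satisfying the antecedent in the third conjunct. So that conjunct says that $S$ contains a path of positive length from $\ov a$ to $\ov b$. A shortest such path repeats no edge. Hence $\varepsilon_{i+1}(\ov a,\ov b)$ holds iff there is an $\varepsilon_i$-path from $\ov a$ to $\ov b$ of length between $1$ and $\kappa$. Since $\varepsilon_i$ is reflexive, the claim follows by induction.
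\end{proof}

We use three standard results, all found in \cite{I}. By Immerman's theorem, every NL property of finite ordered models is definable in first-order logic with the transitive closure operator, FO(TC). By the Immerman--Szelepcs\'enyi theorem, NL is closed under complement. By the theorems of Fagin and Stockmeyer, \SO{} defines exactly the properties of finite models in the polynomial hierarchy PH. Properties are understood to be closed under isomorphism.

\begin{theorem}\label{nl}
On finite models, every downwards closed team property in $\mathrm{NL}$ is defined by an \ID{} formula $\forall x\,\psi$ in which $\psi$ is $\forall$-free. No order on the models is assumed.
\end{theorem}
\begin{proof}
We show that the property, taken to be false on infinite models, is $1$-bounded. Let $n=|M|$ and $\kappa=|R|\,n$. As before, we can say under the bound $\kappa$ that $M$ is finite. We then quantify existentially over an element $o$ and over the graph $P$ of a cyclic permutation of $M$. This graph has $n\leq\kappa$ tuples. Cyclicity says that $M$ is the only nonempty set closed under the permutation.

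Deleting from $P$ the edge into $o$ and taking the reflexive transitive closure gives a linear order. So the property is defined by an FO(TC) formula with parameters $P$ and $o$. Working from the inside out, replace the reflexive transitive closure of each formula $\varepsilon$ on $d$-tuples by $\varepsilon_d$. This is correct by Lemma \ref{paths}, since $\kappa^d\geq n^d$. Now apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{barrier}
\leavevmode
\begin{enumerate}
\item If some \ID{} formula is not equivalent to a formula with one universal quantifier, then $\mathrm{NL}\neq\mathrm{NP}$.
\item If there is a $k$ such that every \ID{} sentence is equivalent on finite models to a sentence of universal depth at most $k$, then $\mathrm{PH}\neq\mathrm{PSPACE}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $\mathrm{NL}=\mathrm{NP}$, then NP is closed under complement, so $\mathrm{PH}=\mathrm{NL}$. Let $\K$ be defined by an \ID{} formula. Its finite part is then in NL. By the proofs of Corollary \ref{infinite} and Theorem \ref{nl}, its infinite and finite parts are both $1$-bounded. Hence so is $\K$, and Theorem \ref{main} applies.

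(2) By Theorem \ref{sentences}, every language in PH would be definable in $\SO_k$ on word models. Such a sentence can be evaluated on words of length $n$ in space $O(n^k\log n)$. By the space hierarchy theorem, this does not cover PSPACE.
\end{proof}

The \emph{implication depth} of an \ID{} formula is the largest number of implications on a branch of its syntax tree, with all abbreviations written out. For the next lower bound we use H\aa stad's theorem \cite{H}: for fixed $D\geq2$, unbounded fan-in circuits of depth $D$ for the parity of $N$ bits have size $2^{\Omega(N^{1/(D-1)})}$.

\begin{theorem}\label{parity}
Let $1\leq k\leq r$, and let $Q$ be an $r$-ary relation symbol. Consider the \ID{} sentences of universal depth at most $k$ that say, on finite models $(M,Q)$, that $|Q|$ is even. Their least implication depth is $\Theta(r/k)$, with absolute constants.
\end{theorem}
\begin{proof}
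\emph{Lower bound.} Let $\phi$ be such a sentence, of implication depth $d$. Formulas without implication are monotone in $Q$, so $d\geq1$. Fix $M=\{1,\dots,n\}$, and regard $Q$ as a string of $n^r$ bits. Every team met in evaluating $\phi$ has at most $n^k$ elements.

By a $\Sigma_D$-circuit we mean a circuit of size $2^{O(n^k\log n)}$ with $D$ alternating layers of gates, a disjunction on top, and literals as inputs. We claim that, on each of these teams, a subformula of implication depth $e$ is computed by a $\Sigma_{2e+2}$-circuit.

An atom or $\bot$ gives a constant or a conjunction of bits. For $\ovee$ and $\exists$ we merge the top gates of two, respectively at most $n^{n^k}$, circuits. For $\wedge$ we distribute over the two top gates. An implication of depth $e$ is a conjunction, over at most $2^{n^k}$ subteams, of functions $\neg C\vee C'$ with $C$ and $C'$ being $\Sigma_{2e}$-circuits. Now $\neg C$ is a conjunction of $\Sigma_{2e-1}$-circuits, so $\neg C\vee C'$ is a conjunction of $\Sigma_{2e}$-circuits. Merging the conjunctions and adding a top gate proves the claim.

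H\aa stad's theorem now gives $n^{r/(2d+1)}=O(n^k\log n)$. Hence $r\leq k(2d+1)\leq3kd$.

\emph{Upper bound.} We describe an \SO{} sentence under the bound $\kappa=n^k$. The case $n=1$ is handled by a separate first-order disjunct. For $n\geq2$, quantify existentially over the graph $P$ of a cyclic permutation and over elements $o,o'$ with $Po'o$. This orders $M$, with first element $o$ and last element $o'$.

Let $\varepsilon(\ov uc,\ov u'c')$ say that $\ov u'$ is the lexicographic successor of $\ov u$ in $M^r$, that $c,c'\in\{o,o'\}$, and that $c\neq c'$ iff $Q\ov u$. This condition is quantifier-free in $P,Q,o,o'$, and we write it in disjunctive normal form. The maximal $\varepsilon$-path from $(o\dots o,o)$ has length $n^r-1$. It ends in a tuple $(o'\dots o',b)$, where $b=o'$ iff $Q$ contains an odd number of tuples other than $o'\dots o'$. By Lemma \ref{paths}, $|Q|$ is even iff
\[\exists b\,\bigl(\varepsilon_{\lceil r/k\rceil}(o\dots o\,o,\ o'\dots o'\,b)\wedge(b=o'\leftrightarrow Qo'\dots o')\bigr).\]
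Write each block $\forall\ov u$ as $\neg\exists\ov u\neg$. The step from $\varepsilon_i$ to $\varepsilon_{i+1}$ then adds a number of nested negations that is independent of $r$. So the whole sentence has negation depth $O(r/k)$. Its translation in Theorem \ref{sentences} has implication depth at most this negation depth plus two.
\end{proof}

\section{Further Work}

\subsection{Strictness on Finite Models}
By Theorem \ref{sentences}, the hierarchy of \ID{} sentences by number of universal quantifiers is the arity hierarchy of second-order logic with function variables. Corollary \ref{barrier} shows that proving it infinite and proving that it collapses would each separate complexity classes. Trade-offs like that of Theorem \ref{parity}, for properties other than parity, may be within reach.

\subsection{Open Formulas without Universal Quantifiers}
Open $\forall$-free formulas are the one case that our characterization leaves out. They define only downwards closed $0$-bounded properties, but by Theorem \ref{zero} not all of them. We have no exact description of their expressive power. We also do not know whether Theorem \ref{main} fails for $k=0$ on finite models.

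\subsection{Existential Quantifiers}
Our translation uses $r$ existential quantifiers for each $r$-ary relation variable. It is natural to ask whether, on infinite models of a fixed vocabulary, the total quantifier rank can be bounded while keeping a single universal quantifier.

\end{document}
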